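\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\begin{document}

\begin{center}
\begin{large}
\textbf{Potential-independent constraints on extended Jordan-Brans-Dicke gravity\\ from the growth of structure}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{center}
\begin{Large}
{\bf ABSTRACT}
\end{Large}
\end{center}

Time variation of standard model parameters in extended Jordan-Brans-Dicke (eJBD) gravity is controlled by the distance $L$ that the scalar fields travel. We prove that $L$ is bounded by the linear growth of matter perturbations, for any number of light scalars, any potential and any initial motion. One inequality is exact at every strength of the matter coupling, and it is saturated only by exponential scaling solutions. A second inequality compares the model with $\Lambda$CDM and includes radiation and the scalar-exchange force. For uncoupled matter it vanishes at $\Lambda$CDM, and a weighted version is shown to be optimal at leading order. Its proof rests on the concavity of the logarithmic growth factor as a functional of the matter fraction. If growth since recombination is within ten percent of $\Lambda$CDM, and the scalars then carried less than ten percent of the energy, the result is $L(z)<\sqrt{\ln(1+z)}\,M_{\rm P}$. This is $2.65\,M_{\rm P}$ at recombination, where the known general bound is $12\,M_{\rm P}$. For a linear photon coupling limited by MICROSCOPE it gives $|\Delta\alpha/\alpha|\lesssim 8\times10^{-5}$ at recombination. The existing generic limit is $5\times10^{-4}$, and it requires a single field with an untuned potential. Corresponding limits are given for the electron mass, the QCD scale, the Yukawa factor and the gravitational coupling.

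\vspace{1cm}

Key words

Dark energy, Jordan-Brans-Dicke gravity, Field excursion, Growth of structure, Time varying fine structure constant

\newpage

\section{\bf Introduction}

A scalar field that drives the present acceleration will in general also change masses and coupling constants. Extended Jordan-Brans-Dicke (eJBD) theories \cite{jbd,bw} describe this possibility by a potential and a set of conformal factors. Kaneta, Oda and Yoshimura (KOY) \cite{koy} gave each of five gauge invariant pieces of the standard model its own factor, in the spirit of \cite{dp}. They constrained two exponents of these factors by inserting a power-law solution for one family of potentials into observational bounds on time variation.

The potential is unknown, and so it is desirable to have limits that do not refer to it. The variation of a constant is at most its logarithmic slope in field space times the distance traveled by the fields. Tests of the equivalence principle limit the slope \cite{dz,dd}. What is missing is a good bound on the distance.

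Several bounds on the distance exist. Dent \cite{dent} estimated it from the largest kinetic energy allowed at any epoch; see also \cite{dsw}. Andriot \cite{andriot} gave estimates for thawing fields. Herderschee and Wall \cite{hw} proved a general bound, rederived by Rudelius \cite{rudelius}, which in a flat universe reads
\begin{equation}
\sqrt2\,L/M_{\rm P}\le \ln(a_f/a_i)+\ln(H_i/H_f)\,.
\label{feb}
\end{equation}
Between recombination and today this allows $L\simeq12\,M_{\rm P}$. Other potential-independent inequalities concern distances \cite{lc} or the coupling to dark matter \cite{sa}.

The work nearest in aim to the present one is that of Vacher and Sch\"oneberg \cite{vs}. They extrapolate the drift measured by atomic clocks backward in time and obtain $|\Delta\alpha/\alpha|<5\times10^{-4}$ at recombination for one linearly coupled field. They stress that a tuned potential or initial condition evades this limit, because the field can be brought to rest today.

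We use the growth of structure instead. A moving field carries energy that does not cluster, and the growth that is lost in this way is not recovered when the field stops. The effect itself is well known. It was computed for scaling solutions in \cite{fj,amendola,ats}, approximated for slowly changing dark energy fractions in \cite{doran}, and sampled numerically over quintessence histories in \cite{mhh}. Linear response kernels for growth appear, for example, in \cite{bfs}.

The contribution of this work is to turn the effect into sharp inequalities that hold for all potentials. We prove that scaling solutions maximize growth at a given distance traveled. We also prove that the linear response around $\Lambda$CDM is a global upper bound on growth, and we derive from it a bound on $L$ that is optimal at leading order. We have not found these statements in the literature.

Section 2 sets up the problem, and Section 3 states the inequalities. Section 4 converts them into limits on time variation and lists the assumptions involved. Proofs are collected in Appendix A, and the numerical constants are evaluated in Appendix B.

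From now on $M_{\rm P}=(8\pi G_N)^{-1/2}=1$ and $\hbar=c=1$.

\section{\bf Standard particle physics coupled to eJBD fields}

\subsection{\bf Problem of time variation bounds}

In the Einstein frame the lagrangian is
\begin{equation}
{\cal L}=-\frac12R+\frac12G_{AB}(\chi)\,\partial_\mu\chi^A\partial^\mu\chi^B-V(\chi)+{\cal L}_{st}\,,
\end{equation}
with a positive definite metric $G_{AB}$. In the Jordan frame of KOY, the factors $F_{\rm g}$, $F_{\rm dA}$, $F_{\rm df}$, $F_{\rm dH}$, $F_{\rm Y}$, $F_{\rm H}$ multiply the curvature, the gauge, fermion and Higgs kinetic terms, the Yukawa term and the Higgs potential. After Weyl scaling, fermions are made canonical by the factor $F_{\rm g}^{3/4}F_{\rm df}^{-1/2}$ and the Higgs doublet by $(F_{\rm g}/F_{\rm dH})^{1/2}$. At tree level the gauge couplings, the Higgs expectation value and the fermion masses then scale as\footnote{The power of $F_{\rm df}$ in the Yukawa coupling is opposite to that in \cite{koy}. With a Hermitian kinetic term the real rescaling also leaves no derivative coupling to the fermion current. Neither point affects Section 3.}
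\begin{equation}
g\propto F_{\rm dA}^{-1/2}\,,\qquad
\langle{\rm Higgs}\rangle\propto(F_{\rm dH}/F_{\rm g})^{1/2}\,,\qquad
m_\psi\propto F_{\rm Y}F_{\rm df}^{-1}F_{\rm g}^{-1/2}\,.
\label{params}
\end{equation}

Let $X(\chi)$ be any such parameter and let $\zeta_X=|\nabla\ln X|$, where norms are taken with $G_{AB}$. If $L(z)$ is the length of the field trajectory between redshift $z$ and today, then
\begin{equation}
\left|\ln\frac{X(z)}{X(0)}\right|\le L(z)\,\sup_{\rm path}\zeta_X\,.
\label{master}
\end{equation}
The task is to bound $L$ without solving the scalar field equations.

\subsection{\bf Background and perturbation equations}

Consider a flat expanding universe with radiation, $\rho_r\propto a^{-4}$, and one pressureless fluid, $\rho_m\propto m(\chi)a^{-3}$. A prime denotes $d/dx$ with $x=\ln a$. On an interval $[x_i,x_f]$ of length $N$ we define
\begin{equation}
v=|\chi'|\,,\qquad L=\int v\,dx\,,\qquad {\cal A}=\int v^2dx\,,\qquad
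\sigma=\ln\frac{m(x)}{m(x_f)}\,.
\end{equation}
Integrals without limits run over this interval. We assume that the matter coupling is bounded along the path, and we write
\begin{equation}
|\nabla\ln m|\le b\,,\qquad k=1+2b^2\,.
\end{equation}
In particular $|\sigma'|\le bv$.

Let $\Omega$, $\Omega_r$, $\Omega_\chi$ be the energy fractions of matter, radiation and the scalars. The Friedmann equations give $-2H'/H=3\Omega+4\Omega_r+v^2$. Since $\Omega\propto e^{\sigma}a^{-3}H^{-2}$,
\begin{equation}
(\ln\Omega)'=v^2+\sigma'-3+3\Omega+4\Omega_r\,.
\label{bg}
\end{equation}

On scales well inside the horizon and the Compton wavelengths of the scalars, only matter clusters. Its density contrast obeys the standard equation \cite{amendola,abn}
\begin{equation}
\delta''+\Big(2+\frac{H'}{H}+\sigma'\Big)\delta'=\frac32\,\kappa\,\Omega\,\delta\,,\qquad
\kappa=1+2|\nabla\ln m|^2\in[1,k]\,.
\label{growth}
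\end{equation}
Put $\mu=\sqrt{3\Omega/2}$ and $q=\delta'/\mu$. Because $\mu'/\mu=(\sigma'-3)/2-H'/H$, the term $H'/H$ drops out:
\begin{equation}
\delta'=\mu q\,,\qquad q'=\kappa\mu\,\delta-\frac{1+3\sigma'}{2}\,q\,.
\label{system}
\end{equation}
The potential appears in neither (\ref{bg}) nor (\ref{system}). All statements of the next section are exact consequences of these two equations.

\section{\bf Field sliding and growth of density perturbations}

\subsection{\bf Exact bound and scaling solutions}

For a non-zero perturbation define the amplitude ${\cal E}=(\delta^2+q^2/k)^{1/2}$, which combines density and velocity. Define also the three averages
\begin{equation}
\Gamma=\frac1N\ln\frac{{\cal E}_f}{{\cal E}_i}\,,\qquad
\ell=\frac LN\,,\qquad
\omega=\frac1N\ln\frac{\Omega_f}{\Omega_i}\,.
\end{equation}

\vspace{0.3cm}
\noindent{\bf Theorem 1.} {\it For every potential, every field metric and every $b\ge0$,
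\begin{equation}
\Gamma\le\frac14\left[3b\ell-1+\sqrt{(1-3b\ell)^2+8k\,(3+\omega+b\ell-\ell^2)}\,\right].
\label{thm1}
\end{equation}
For each $\ell>0$ with $\ell^2-b\ell<3$, equality is attained by the growing mode on the radiation-free scaling solution of
\begin{equation}
m\propto e^{-b\chi}\,,\qquad V\propto e^{-(b+3/\ell)\chi}\,.
\label{scaling}
\end{equation}
Conversely, equality with $\ell>0$ requires the background to be this solution, with $\chi$ the arc length along the path.}
\vspace{0.3cm}

For uncoupled matter and $\Gamma\ge-1/4$, (\ref{thm1}) can be solved for the distance:
\begin{equation}
L^2\le N^2(1-\Gamma)(3+2\Gamma)+N\ln(\Omega_f/\Omega_i)\,.
\label{uncoupled}
\end{equation}
In a matter era with $\Omega_f=\Omega_i$, a growth deficit $N(1-\Gamma)$ therefore allows at most $L^2=5N\cdot N(1-\Gamma)$. The distance goes to zero with the deficit, whereas (\ref{feb}) always allows $L=5N/(2\sqrt2)$ in such an era.

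\subsection{\bf Bound relative to $\Lambda$CDM}

In the real universe growth is also slowed by radiation at early times and by vacuum energy at late times. We now subtract both effects.

Take $x_f=0$ to be the present, and denote present values by a subscript $0$. A bar refers to the $\Lambda$CDM model with constant masses and with the same present $H$, $\rho_m$ and $\rho_r$ as the eJBD model. Its perturbation starts from the same data, $\bar\delta_i=\delta_i>0$ and $\bar q_i=q_i$, and we assume $0<q_i/\delta_i<1$. Define
\begin{equation}
\epsilon=\ln\frac{\bar\delta_0}{\delta_0}\,,\qquad
\nu=\ln\frac{\bar\Omega_i}{\Omega_i}\,,\qquad
r=\frac{\bar\Omega_r}{\bar\Omega}\,,\qquad
s=(3+4r)\,\bar\Omega\,.
\end{equation}
Thus $\epsilon$ is the suppression of growth, and $\nu$ is essentially the initial energy fraction of the scalars.

The ratio $u=\bar q/\bar\delta$ and an adjoint variable $\xi$ obey
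\begin{equation}
u'=\bar\mu(1-u^2)-\frac u2\,,\qquad
-\xi'=\bar\mu(1-\xi^2)-\frac\xi2\,,\qquad \xi(0)=0\,.
\label{riccati}
\end{equation}
The signs of the right-hand sides at $0$ and $1$ show that $0<u<1$ and $0\le\xi<1$ throughout. We introduce the positive kernel
\begin{equation}
K=\frac{\bar\mu}{2}\,\frac{u+\xi}{1+u\xi}\,,
\label{kernel}
\end{equation}
which depends only on the reference model and the initial data.

\vspace{0.3cm}
\noindent{\bf Lemma.} {\it For every history $\Omega(x)>0$,
\begin{equation}
\epsilon\ge\int K\Big(1-k^2\,\frac{\Omega}{\bar\Omega}\Big)dx-\frac32\,bL\,.
\label{lemma}
\end{equation}
For $b=0$ the two sides agree to first order in $\Omega-\bar\Omega$.}
\vspace{0.3cm}

The proof applies to any positive reference function $\bar\Omega(x)$. For $b=0$ it says that $\ln\delta_0$ lies below each of its tangents, so it is a concave functional of $\Omega(x)$.

\vspace{0.3cm}
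\noindent{\bf Theorem 2.} {\it Let $V\ge0$, and let $C_1,C_2$ be constants with $s/C_1\le K\le C_2\,s$. Then
\begin{equation}
\frac{L^2}{N}\le{\cal A}\le C_1(\epsilon+\epsilon_b)+\nu\,,
\label{thm2}
\end{equation}
where the correction due to the matter coupling is}
\begin{equation}
\epsilon_b=\frac32\,bL+C_2\Big[\,bL+4r_i(e^{bL}-1)+(k^2-1)(3N+4r_i)\Big].
\label{epsb}
\end{equation}

For $b=0$ the right-hand side of (\ref{thm2}) vanishes at $\Lambda$CDM. A time-dependent weight gives the best possible coefficient.

\vspace{0.3cm}
\noindent{\bf Theorem 3.} {\it Let $V\ge0$ and $b=0$, and let the reference model have $\Lambda>0$. For any $w>0$, let $W$ solve $W'+sW=K$ with $W(x_i)=w$, and put $I=\int dx/W$. Then
\begin{equation}
L^2\le I\left[\epsilon+w\nu+\frac12(C_1\epsilon+\nu)^2\int|W'|\,dx\right].
\label{thm3}
\end{equation}
For each $w$ there is a family of single-field models with $L\to0$ along which the ratio of the two sides tends to one.}
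\vspace{0.3cm}

Deep in the matter era $u=\xi=\sqrt{2/3}$. There $K=3/5$ and $W$ relaxes to $1/5$, which reproduces the coefficient $5$ found from Theorem 1.

\subsection{\bf Sliding after recombination}

We take $z_i=1090$, so that $N\le7$, and allow the wide ranges
\begin{equation}
r_i\le\frac13\,,\qquad \bar\Omega_0\ge\frac14\,,\qquad 0.55\le\frac{q_i}{\delta_i}<1\,,\qquad b\le2.5\times10^{-3}\,.
\label{ranges}
\end{equation}
The standard values are $r_i=0.32$ and $\bar\Omega_0=0.315$ \cite{planck}. The growing mode $\bar\delta\propto1+3/(2r)$ of \cite{meszaros} has $q_i/\delta_i=0.77$. The limit on $b$ is the solar system limit recalled in Section 4.

Appendix B shows that $C_1=15/2$ and $C_2=5/12$ are admissible in these ranges, and that Theorem 2 becomes
\begin{equation}
{\cal A}\le7.5\,\epsilon-\ln(1-\Omega_{\chi,i})+19\,bL+280\,b^2\,.
\label{explicit}
\end{equation}

Two observational inputs remain. The clustering amplitude is $S_8=0.789\pm0.012$ from DES Y6 and $0.815^{+0.016}_{-0.021}$ from KiDS-Legacy \cite{des,kids}. The combined CMB data predict $0.836^{+0.012}_{-0.013}$ \cite{s8}. The lower measurement corresponds to a deficit of $0.058\pm0.021$. Early dark energy models proposed for the Hubble tension peak at a fraction of about $0.1$, before recombination \cite{ede}. We therefore adopt
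\begin{equation}
\epsilon\le0.1\,,\qquad\Omega_{\chi,i}\le0.1\,.
\label{bench}
\end{equation}
The quoted amplitudes were inferred within $\Lambda$CDM. For this reason (\ref{bench}) is a benchmark and carries no confidence level.

With $L\le\sqrt{7{\cal A}}$, (\ref{explicit}) gives ${\cal A}\le0.858+0.126\sqrt{\cal A}$, and hence ${\cal A}<1$. The Cauchy-Schwarz inequality on the last $\ln(1+z)$ e-folds then yields
\begin{equation}
L(z)<\sqrt{\ln(1+z)}\quad(0<z\le1090)\,,\qquad L(1090)<2.65\,.
\label{Lz}
\end{equation}
The dependence on the benchmark is mild. For $\epsilon\le0.02$, $0.05$ and $0.2$, the same computation gives $L(1090)<1.6$, $2.1$ and $3.6$.

\section{\bf Confrontation with time variation bounds}

\subsection{\bf Scalar-exchange force and equivalence principle}

We let one parameter $X$ vary at a time. Let ${\cal Q}_X=\partial\ln M/\partial\ln X$ be the sensitivity of a body of mass $M$. For long-range, unscreened scalars, the E\"otv\"os parameter of two bodies falling toward the Earth is \cite{dd}
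\begin{equation}
\eta=2\,\Delta{\cal Q}_X\,{\cal Q}_{X,\oplus}\,\zeta_X^2\,.
\end{equation}
With several scalars the forces add, so $\zeta_X$ is still the norm of the gradient. MICROSCOPE found $\eta({\rm Ti,Pt})=(-1.5\pm2.3\pm1.5)\times10^{-15}$ \cite{microscope}, and we use $|\eta|\le7\times10^{-15}$.

This step is standard. The sensitivities are taken from \cite{dd} and evaluated in Appendix B. The resulting photon limit agrees with the value in \cite{melchiorri}.

\subsection{\bf Limits on standard model parameters}

Suppose first that the slope $\zeta_X$ is constant, which is the linear coupling assumed in \cite{vs}. Equations (\ref{master}) and (\ref{Lz}) then give the last column below, for all $z\le1090$.

\begin{center}
\begin{tabular}{lcccc}
\hline
$X$ & $\Delta{\cal Q}_X$ & ${\cal Q}_{X,\oplus}$ & limit on $\zeta_X$ & limit on $|\Delta\ln X|$\\
\hline
$\alpha$ & $-1.9\times10^{-3}$ & $1.9\times10^{-3}$ & $3.1\times10^{-5}$ & $8.2\times10^{-5}$\\
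$m_e$ & $3.1\times10^{-5}$ & $2.7\times10^{-4}$ & $6.5\times10^{-4}$ & $1.7\times10^{-3}$\\
$\Lambda_{\rm QCD}$ & $2.9\times10^{-3}$ & $0.92$ & $1.2\times10^{-6}$ & $3.2\times10^{-6}$\\
all fermion masses & $-2.2\times10^{-3}$ & $0.29$ & $2.4\times10^{-6}$ & $6.4\times10^{-6}$\\
\hline
\end{tabular}
\end{center}

The conformal function of KOY, $F=1+f\chi^2$, has a varying slope $h=\partial_\chi\ln F$. For $\chi>0$, $\chi h$ increases and $h/\chi$ decreases. Hence $h(\chi)\le h(\chi_0)\,\chi_0/(\chi_0-|\chi-\chi_0|)$ whenever $|\chi-\chi_0|<\chi_0$. If $\chi_0>L$, it is therefore enough to use the present slope in (\ref{master}) and to replace
\begin{equation}
L\;\to\;\chi_0\ln\frac{\chi_0}{\chi_0-L}\,,
\end{equation}
whatever the value of $f$. For the value $\chi_0\simeq5$ of their example, the last column grows by a factor $1.4$.

\vspace{0.4cm}
{\bf (A) Fine structure constant}

The limit at recombination is six times smaller than that of \cite{vs}. It is $4.5$ times smaller than what (\ref{feb}) gives with the same MICROSCOPE input. The direct CMB measurement quoted in \cite{vs} is $(-0.7\pm2.5)\times10^{-3}$. The present velocity of the field is never used, so stopping the field today does not evade the limit, and neither does adding further light fields. For a specified potential, clock data can be much stronger \cite{koy,vs}.

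\vspace{0.4cm}
{\bf (B) Electron mass}

A shift of $m_e$ at the percent level has been proposed to ease the Hubble tension \cite{hc}. Scalar realizations with a specified potential have been confronted with local tests in \cite{bsw}. Under our assumptions, no potential can produce such a shift through a linear coupling.

\vspace{0.4cm}
{\bf (C) Yukawa and Higgs factors}

KOY write the effective Yukawa factor as $F^{p_Y}$ and $(F_{\rm dH}/F_{\rm g})^{1/2}$ as $F^{p_{\rm dH}}$. By (\ref{params}), fermion masses scale as $F^{p_Y+p_{\rm dH}}$. At $f=1/4$ and $\chi_0=5$ the slope is $h=0.34$. With constant gauge couplings, the last row of the table then gives $|p_Y+p_{\rm dH}|\lesssim7\times10^{-6}$, and fermion masses have changed by less than $10^{-5}$ since recombination. In \cite{koy} the limit on $p_Y$ is of order $10^{-2}$, and $p_{\rm dH}$ is left free.

\vspace{0.4cm}
{\bf (D) Gravitational coupling}

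A universal coupling $\beta=|\nabla\ln m|$ is invisible to MICROSCOPE, but it gives $\gamma_{\rm PPN}-1\simeq-4\beta^2$. The Cassini result $(2.1\pm2.3)\times10^{-5}$ \cite{cassini} implies $\beta\le2.5\times10^{-3}$ at two standard deviations. For constant $\beta$ we obtain $|\Delta\ln(G_Nm^2)|\le2\beta L\lesssim1.3\times10^{-2}$.

\subsection{\bf Range of validity}

The theorems concern (\ref{growth}). They do not cover a scalar heavy enough to cluster on the observed scales. Baryons and dark matter are treated as one fluid with a common mass function, and neutrino masses and residual baryon drag are neglected.

The numerical limits further assume (\ref{ranges}), (\ref{bench}), no screening, and no cancellation between different couplings. They also need a restriction on the shape of the conformal factors, since a factor that is flat only near $\chi_0$ escapes every local test. Nothing is claimed for epochs before recombination.

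\section{\bf Summary and outlook}

The growth of structure limits how far eJBD fields can slide, whatever their potential. Theorem 1 is the exact form of this statement and identifies scaling solutions as the extremal models. Theorems 2 and 3 give its form around $\Lambda$CDM, the latter with the optimal coefficient. With ten percent tolerances the fields have moved less than $2.65$ Planck units since recombination. This tightens the generic limit on the variation of $\alpha$ and removes its exception for tuned potentials.

A likelihood analysis that treats $\epsilon$ and $\nu$ as free parameters would replace the benchmark by confidence limits. It would also be useful to extend the inequalities to separate couplings for baryons and dark matter.

\appendix

\section{Proof of the Inequalities}

\subsection{Theorem 1}

The first step is Wa\.zewski's estimate of a linear system by its symmetric part \cite{wazewski}. Put $\gamma=(1+3\sigma')/2$ and $\tilde q=q/\sqrt k$. From (\ref{system}) and $\kappa\le k$,
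\begin{equation}
\frac12({\cal E}^2)'=\mu\Big(1+\frac\kappa k\Big)\delta q-\gamma\tilde q^2
\le2\sqrt k\,\mu\,|\delta\tilde q|-\gamma\tilde q^2\le\lambda\,{\cal E}^2\,.
\end{equation}
Here $\lambda(x)$ is the larger eigenvalue of the quadratic form in $(|\delta|,|\tilde q|)$. It is the positive root of $\lambda^2+\gamma\lambda=k\mu^2$, that is, of
\begin{equation}
2\lambda^2+(1+3\sigma')\lambda=3k\Omega\,.
\label{lambda}
\end{equation}
Hence $\Gamma\le\langle\lambda\rangle$, where brackets denote the average over $x$.

Multiply (\ref{bg}) by $k$ and eliminate $3k\Omega$ with (\ref{lambda}). Using $\sigma'\ge-bv$ and $\Omega_r\ge0$,
\begin{align}
k\,[\,3+(\ln\Omega)'\,]&=kv^2+(k+3\lambda)\sigma'+2\lambda^2+\lambda+4k\Omega_r\nonumber\\
&\ge\Pi(v,\lambda)\equiv kv^2-3bv\lambda+2\lambda^2-kbv+\lambda\,.
\end{align}
The Hessian of $\Pi$ has positive diagonal entries and determinant $8k-9b^2=8+7b^2$. So $\Pi$ is strictly convex for every $b$, and Jensen's inequality gives $\Pi(\ell,\langle\lambda\rangle)\le k(3+\omega)$. Explicitly,
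\begin{equation}
2\langle\lambda\rangle^2+(1-3b\ell)\langle\lambda\rangle-k(3+\omega+b\ell-\ell^2)\le0\,.
\end{equation}
This quadratic therefore has real roots, and $\langle\lambda\rangle$ does not exceed the larger one. This proves (\ref{thm1}).

Equality requires $\Omega_r=0$, $\sigma'=-bv$, and constant $v$ and $\lambda$. Then $\Omega$ is constant by (\ref{lambda}), and (\ref{bg}) gives $3\Omega=3+b\ell-\ell^2$. It follows that
\begin{equation}
H^2\propto e^{-(3+b\ell)x}\,,\qquad
V=H^2\Big[3(1-\Omega)-\frac{\ell^2}{2}\Big]=H^2\ell\Big(\frac\ell2-b\Big)\,.
\end{equation}
With $\chi=\ell x$ this is (\ref{scaling}).

Conversely, this background satisfies both Friedmann equations. They imply the scalar field equation, because $\chi'\ne0$. On it (\ref{system}) has constant coefficients with $\kappa=k$, and the growing mode is proportional to $e^{\lambda x}$. Equality therefore holds. \hfill$\square$

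\subsection{The Lemma}

The off-diagonal coefficients of (\ref{system}) are positive, so $\delta$ and $q$ stay positive. Put
\begin{equation}
Y=\Omega/\bar\Omega\,,\qquad y=\sqrt Y\,,\qquad D_1=\delta/\bar\delta\,,\qquad D_2=q/\bar q\,.
\end{equation}
Then
\begin{equation}
D_1'=\bar\mu u\,(yD_2-D_1)\,,\qquad
D_2'=\frac{\bar\mu}{u}\,(\kappa yD_1-D_2)-\frac32\sigma'D_2\,.
\end{equation}
Define $\theta=u\xi/(1+u\xi)\in[0,1)$, $a_1=(1-\theta)\bar\mu u$ and $a_2=\theta\bar\mu/u$. Equations (\ref{riccati}) give $(u\xi)'=\bar\mu(\xi-u)(1+u\xi)$, and so
\begin{equation}
\theta'=a_2-a_1\,,\qquad a_1+a_2=2K\,.
\end{equation}

The quantity $E=(1-\theta)D_1^2+\theta D_2^2$ equals $1$ at $x_i$. It equals $e^{-2\epsilon}$ at $x=0$, where $\theta=0$. Its derivative is
\begin{align}
E'&=2a_1D_1(yD_2-D_1)+2a_2D_2(\kappa yD_1-D_2)+(a_2-a_1)(D_2^2-D_1^2)-3\sigma'\theta D_2^2\nonumber\\
&=-2K\,(D_1^2+D_2^2-2\tilde yD_1D_2)-3\sigma'\theta D_2^2\,,
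\end{align}
where $\tilde y=y\,(a_1+\kappa a_2)/(a_1+a_2)\le ky$.

The square in the last bracket can be completed in either variable. Averaging the two ways with weights $1-\theta$ and $\theta$ gives
\begin{equation}
D_1^2+D_2^2-2\tilde yD_1D_2=(1-\tilde y^2)E+(1-\theta)(D_2-\tilde yD_1)^2+\theta(D_1-\tilde yD_2)^2\,.
\label{squares}
\end{equation}
Drop the two squares and use $\theta D_2^2\le E$. Then
\begin{equation}
\frac12(\ln E)'\le-K(1-k^2Y)+\frac32\,bv\,,
\end{equation}
and integration gives (\ref{lemma}).

For $b=0$ the only terms dropped are the two squares in (\ref{squares}). They are of second order in $\sup|Y-1|$, since $D_1-1$, $D_2-1$ and $y-1$ are of first order. \hfill$\square$

\subsection{Theorem 2}

Let $Z=\ln Y$, so that $Z(0)=0$ and $Z(x_i)=-\nu$. Subtract from (\ref{bg}) its $\Lambda$CDM counterpart and use $\Omega_r=re^{-\sigma}\Omega$:
\begin{equation}
Z'=v^2-s(1-Y)+\Xi\,,\qquad \Xi=\sigma'+4r\Omega\,(e^{-\sigma}-1)\,.
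\label{Z}
\end{equation}
We have $|\sigma|\le bL$ and $\int r\,dx\le r_i$, while $V\ge0$ gives $\Omega\le1$. Therefore
\begin{equation}
\int|\Xi|\,dx\le B\equiv bL+4r_i(e^{bL}-1)\,.
\end{equation}

Write $(\cdot)_+$ for the positive part, and set $J_-=\int s(1-Y)_+dx$ and $J_+=\int s(Y-1)_+dx$. Integrating (\ref{Z}) over the whole interval gives
\begin{equation}
{\cal A}\le\nu+J_--J_++B\,.
\end{equation}
Next integrate (\ref{Z}) over the set where $Z>0$. The left-hand side gives $Z_+(0)-Z_+(x_i)\le0$, and so $J_+\le B$.

The bounds on $K$ imply
\begin{equation}
J_-\le C_1\int K(1-Y)_+dx\le C_1\Big[\int K(1-Y)\,dx+C_2J_+\Big].
\end{equation}
Since $C_1C_2\ge1$, the last three inequalities combine to
\begin{equation}
{\cal A}\le\nu+C_1\Big[\int K(1-Y)\,dx+C_2B\Big].
\end{equation}
By the Lemma,
\begin{equation}
\int K(1-Y)\,dx\le\epsilon+\frac32\,bL+(k^2-1)\int KY\,dx\,.
\end{equation}
Finally $KY\le C_2(3+4r)\Omega$, so $\int KY\,dx\le C_2(3N+4r_i)$. This proves the second inequality in (\ref{thm2}). The first is the Cauchy-Schwarz inequality. \hfill$\square$

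\subsection{Theorem 3}

For $b=0$ we have $\Xi=0$ and $J_+=0$, so $Z\le0$. Then $Z'\le v^2$, and by Theorem 2, $|Z|\le{\cal A}\le C_1\epsilon+\nu$.

The weight $W$ is positive because $w$ and $K$ are. Multiply (\ref{Z}) by $W$, integrate by parts and use $sW=K-W'$:
\begin{equation}
\int Wv^2dx=w\nu+\int K(1-Y)\,dx+\int W'\,(e^Z-1-Z)\,dx\,.
\label{weighted}
\end{equation}
The second term is at most $\epsilon$ by the Lemma. In the third, $0\le e^Z-1-Z\le Z^2/2$. Together with $L^2\le I\int Wv^2dx$ this proves (\ref{thm3}).

To show optimality, take $v=\tau/W$ with a small constant $\tau$, and solve (\ref{Z}) backward from $Z(0)=0$. The solution is $O(\tau^2)$. Set
\begin{equation}
H^2=\bar H^2e^{-Z}\,,\qquad\chi=\int^xv\,dx\,,\qquad V=3H^2-\rho_m-\rho_r-\frac12H^2v^2\,.
\end{equation}
Since $\chi$ increases strictly, $V$ is a smooth function of $\chi$. It is positive for small $\tau$, because it tends uniformly to the vacuum energy of the reference model. Both Friedmann equations hold, and hence so does the scalar field equation.

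The last statement of the Lemma gives $\epsilon=\int K(1-Y)\,dx+O(\tau^4)$. Then (\ref{weighted}) gives $\epsilon+w\nu=\tau^2I+O(\tau^4)$, while $L=\tau I$. Both sides of (\ref{thm3}) are therefore $\tau^2I^2+O(\tau^4)$. \hfill$\square$

\section{Evaluation of the Constants}

\subsection{Bounds on the kernel}

Assume (\ref{ranges}) with $z_i=1090$. The function $1/\bar\Omega=1+r+(\bar\rho_\Lambda/\rho_{m,0})\,a^3$ is convex in $x$, and $\bar\rho_\Lambda/\rho_{m,0}\le3$. It follows that $\bar\Omega\ge1/4$ and $\bar\mu>3/5$ everywhere, and that $\bar\mu\ge1$ for $x\le-5/2$.

Since $K<\bar\mu/2$ and $s\ge3\bar\Omega=2\bar\mu^2$, we get $K/s<1/(4\bar\mu)<5/12$. This is $C_2$.

For $C_1$ we need lower bounds on $u$ and $\xi$ from (\ref{riccati}).
\begin{itemize}
\item If $u\le2/3$, then $u'\ge5\bar\mu/9-1/3>0$, and $u'\ge2/9$ where $\bar\mu\ge1$. Hence $u\ge0.55$ everywhere and $u\ge2/3$ for $x\ge-5/2$.
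\item If $\xi\le1/2$, then $-\xi'\ge\frac35\cdot\frac34-\frac14=\frac15$. Hence $\xi\ge1/2$ for $x\le-5/2$.
\end{itemize}
The kernel (\ref{kernel}) increases with both $u$ and $\xi$. Moreover $\bar\Omega\le1/(1+r)$ gives
\begin{equation}
\frac{s}{\bar\mu}\le\sqrt{\frac23}\;\frac{3+4r}{\sqrt{1+r}}\,,
\end{equation}
and the right-hand side increases with $r$.

For $x\ge-5/2$ we have $r<0.01$ and $K\ge\bar\mu/3$, so $s/K\le3\times2.47=7.41$. For $x\le-5/2$ we have $r\le1/3$ and $K\ge7\bar\mu/17$, so $s/K\le17\times3.065/7<7.45$. Thus $C_1=15/2$ is admissible.

\subsection{Matter coupling}

For $V\ge0$ one has $v^2\le6$. Hence $bL\le0.043$ and $e^{bL}-1\le1.03\,bL$. Equation (\ref{epsb}) then gives
\begin{equation}
\epsilon_b\le2.49\,bL+37.3\,b^2\,.
\end{equation}
From $\Omega_i=(1-\Omega_{\chi,i})/(1+r_ie^{-\sigma_i})$ and $\bar\Omega_i\le1/(1+r_i)$,
\begin{equation}
\nu\le-\ln(1-\Omega_{\chi,i})+\frac{r_i}{1+r_i}(e^{bL}-1)\le-\ln(1-\Omega_{\chi,i})+0.26\,bL\,.
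\end{equation}
Inserting both estimates in (\ref{thm2}) gives (\ref{explicit}).

\subsection{Sensitivities of the test bodies}

For atomic number ${\sf Z}$ and mass number ${\sf A}$, the charges of \cite{dd} are
\begin{align}
Q_{\hat m}&=0.093-\frac{0.036}{{\sf A}^{1/3}}-0.020\,\frac{({\sf A}-2{\sf Z})^2}{{\sf A}^2}-1.4\times10^{-4}\,\frac{{\sf Z}({\sf Z}-1)}{{\sf A}^{4/3}}\,,\\
Q_{\delta m}&=0.0017\,\frac{{\sf A}-2{\sf Z}}{\sf A}\,,\qquad Q_{m_e}=5.5\times10^{-4}\,\frac{\sf Z}{\sf A}\,,\\
Q_e&=\Big[-1.4+8.2\,\frac{\sf Z}{\sf A}+7.7\,\frac{{\sf Z}({\sf Z}-1)}{{\sf A}^{4/3}}\Big]\times10^{-4}\,.
\end{align}
They measure the sensitivity to the mean light quark mass, the quark mass difference, the electron mass and $\alpha$. Averaged by mass fraction, they take the following values in units of $10^{-3}$.

\begin{center}
\begin{tabular}{lcccc}
\hline
Body & $Q_{\hat m}$ & $Q_{\delta m}$ & $Q_{m_e}$ & $Q_e$\\
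\hline
90\% Ti, 6\% Al, 4\% V & 82.48 & 0.13 & 0.253 & 2.25\\
90\% Pt, 10\% Rh & 85.17 & 0.33 & 0.222 & 4.19\\
Earth (32\% Fe, 68\% SiO$_2$) & 80.71 & 0.04 & 0.269 & 1.92\\
\hline
\end{tabular}
\end{center}

Let $Q_M=Q_{\hat m}+Q_{\delta m}+Q_{m_e}$. The four rows of the table in Section 4 use ${\cal Q}_X=Q_e$, $Q_{m_e}$, $1-Q_M$ and $\frac29+\frac79Q_M$, respectively. The last expression includes the one-loop threshold relation $\Lambda_{\rm QCD}\propto(m_cm_bm_t)^{2/27}$ \cite{svz}. It neglects the strange quark, as \cite{dd} does, and the small threshold shift of $\alpha$.

\begin{thebibliography}{99}

\bibitem{jbd} P.~Jordan, Z. Phys. {\bf 157}, 112 (1959); C.~Brans and R.~H.~Dicke, Phys. Rev. {\bf 124}, 925 (1961).

\bibitem{bw} P.~G.~Bergmann, Int. J. Theor. Phys. {\bf 1}, 25 (1968); R.~V.~Wagoner, Phys. Rev. D {\bf 1}, 3209 (1970).

\bibitem{koy} K.~Kaneta, K.~Oda and M.~Yoshimura, arXiv:2304.08656.

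\bibitem{dp} T.~Damour and A.~M.~Polyakov, Nucl. Phys. B {\bf 423}, 532 (1994).

\bibitem{dz} G.~Dvali and M.~Zaldarriaga, Phys. Rev. Lett. {\bf 88}, 091303 (2002).

\bibitem{dd} T.~Damour and J.~F.~Donoghue, Phys. Rev. D {\bf 82}, 084033 (2010), arXiv:1007.2792.

\bibitem{dent} T.~Dent, arXiv:hep-ph/0608067.

\bibitem{dsw} T.~Dent, S.~Stern and C.~Wetterich, arXiv:0809.4628.

\bibitem{andriot} D.~Andriot, Fortsch. Phys. {\bf 73}, e70007 (2025), arXiv:2410.17182.

\bibitem{hw} A.~Herderschee and A.~C.~Wall, arXiv:2510.01554.

\bibitem{rudelius} T.~Rudelius, arXiv:2510.24715.

\bibitem{lc} A.~Lewis and E.~Chamberlain, arXiv:2412.13894.

\bibitem{sa} D.~Sapone and E.~Arratia, arXiv:2611.12792.

\bibitem{vs} L.~Vacher and N.~Sch\"oneberg, arXiv:2403.02256.

\bibitem{fj} P.~G.~Ferreira and M.~Joyce, Phys. Rev. D {\bf 58}, 023503 (1998).

\bibitem{amendola} L.~Amendola, Phys. Rev. D {\bf 62}, 043511 (2000); Phys. Rev. D {\bf 69}, 103524 (2004).

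\bibitem{ats} L.~Amendola, S.~Tsujikawa and M.~Sami, arXiv:astro-ph/0506222.

\bibitem{doran} M.~Doran, J.-M.~Schwindt and C.~Wetterich, Phys. Rev. D {\bf 64}, 123520 (2001).

\bibitem{mhh} M.~J.~Mortonson, W.~Hu and D.~Huterer, Phys. Rev. D {\bf 79}, 023004 (2009).

\bibitem{bfs} T.~Baker, P.~G.~Ferreira and C.~Skordis, arXiv:1310.1086.

\bibitem{abn} L.~Amendola, T.~Barreiro and N.~J.~Nunes, Phys. Rev. D {\bf 90}, 083508 (2014).

\bibitem{planck} Planck Collaboration, Astron. Astrophys. {\bf 641}, A6 (2020).

\bibitem{meszaros} P.~M\'esz\'aros, Astron. Astrophys. {\bf 37}, 225 (1974).

\bibitem{des} DES Collaboration, arXiv:2601.14559.

\bibitem{kids} A.~H.~Wright et al., arXiv:2503.19441.

\bibitem{s8} I.~Pantos and L.~Perivolaropoulos, arXiv:2602.12238.

\bibitem{ede} V.~Poulin, T.~L.~Smith and T.~Karwal, arXiv:2302.09032.

\bibitem{microscope} P.~Touboul et al., Phys. Rev. Lett. {\bf 129}, 121102 (2022).

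\bibitem{melchiorri} A.~Melchiorri, arXiv:2611.41301.

\bibitem{hc} L.~Hart and J.~Chluba, Mon. Not. R. Astron. Soc. {\bf 493}, 3255 (2020).

\bibitem{bsw} M.~Baryakhtar, O.~Simon and Z.~J.~Weiner, arXiv:2405.10358; arXiv:2502.04432.

\bibitem{cassini} B.~Bertotti, L.~Iess and P.~Tortora, Nature {\bf 425}, 374 (2003).

\bibitem{wazewski} T.~Wa\.zewski, Studia Math. {\bf 10}, 48 (1948).

\bibitem{svz} M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Phys. Lett. B {\bf 78}, 443 (1978).

\end{thebibliography}

\end{document}
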